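\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{Signed Gaussian Walks:\\ The Sharp Radius of Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
Given $T$ independent standard Gaussian vectors in $\Rb^d$, we ask how small a ball can hold all of their partial sums when signs are chosen with full knowledge of the sequence. For $d\ll T\le d^{1.04}$ we show that the optimal radius is asymptotic to $\sqrt{\lambda/\log 2}$, where $\lambda$ is the principal Dirichlet eigenvalue of the unit ball. For all larger $T$, the same constant is the least possible average norm of the partial sums. The result covers the $\ell_p$ norms, the operator norm on matrices, and every norm after a linear change of coordinates. In particular, the interval discrepancy of Gaussian vectors in the first range is asymptotic to $\pi\sqrt{d/(2\log2)}$. The main tool is an eigenvalue inequality for two correlated Brownian motions, valid in any bounded domain.

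\section{Introduction}

The problem of signing a sequence of vectors so that all partial sums stay small has a long history. Worst-case bounds go back to B\'ar\'any and Grinberg \cite{BG}, Spencer \cite{Sp} and Banaszczyk \cite{Ba}; see Bansal and Nikolov \cite{BN} for a recent account. For random or randomly perturbed vectors, bounds on the order of magnitude are given by Bansal et al.\ \cite{BJ} and, for online signing, by Bansal and Spencer \cite{BS} and Altschuler and Tikhomirov \cite{AT}. Sharp constants are known when only the \emph{final} sum is constrained, in the supremum norm. This is the symmetric binary perceptron \cite{APZ,PX,ALS}; see also \cite{TMR}, and \cite{JL} for the online problem. Those results depend on the norm: for the operator norm, Maillard \cite{Ma} showed that the second moment method fails in part of the parameter range.

Here we determine the sharp constant when the \emph{whole path} is constrained. As far as we know, it had not been found for any norm in high dimension. The answer is given by one formula for all the norms that we consider.

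The formula is easy to guess. Each step doubles the number of signings, while the probability that a given signed walk remains in a body $K$ decays at rate $\lambda(K)$, the principal Dirichlet eigenvalue. The critical body should therefore satisfy $\lambda(K)=\log 2$. For branching Brownian motion, whose particles move independently, the corresponding statement is classical \cite{Wa}, and Harris and Roberts \cite{HR} treat an interval moving along a curve. As in those papers, we count survivors with a weight given by the principal eigenfunction. The eigenvalue has also appeared in discrepancy theory: Smirnov and Vershynin \cite{SV} use it to bound the number of steps that must be discarded to keep a random walk in $K$.

Our $2^T$ walks, however, are built from the same $T$ vectors, and two of them never become independent. We need to know that correlated pairs do not survive too easily. Lemma \ref{pair} shows that two Brownian motions with correlation $\rho$ are killed at rate at least $(1+\sqrt{1-\rho^2})\lambda(K)$, whatever the shape of $K$. This is enough for every $\lambda(K)\le\log2$.

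The second moment method then gives only a very small probability of success. In Section \ref{boost} we raise it to $1-o(1)$ with three known devices: concentration of measure, as used by Frieze \cite{Fr}; a few spare vectors which correct the errors, as in work on the perceptron \cite{KR,DS}; and the comparison of random orderings with random signs, as in Chobanyan \cite{Ch}.

Our result has two limitations. Uniform control of the path is proved only up to time $d^{1.04}$, after which we control its average. Also, in the uniform statement the centre of the ball is chosen along with the signs. If the centre must be the starting point, we determine the radius only within a factor $\sqrt{2\log2}<1.18$; see Section \ref{ext}.

\section{Main result}

\subsection{Initial definitions}

For each $d$ let $\|\cdot\|$ be a norm on $\Rb^d$, with closed unit ball $K$. We write $|\cdot|$ for the Euclidean norm. Let $g,g_1,g_2,\ldots$ be independent standard Gaussian vectors. For signs $\eps_t\in\{-1,1\}$ put $S_0=0$ and $S_t=\eps_1g_1+\dots+\eps_tg_t$. We study
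\[R_T=\min_{\eps}\,\min_{x\in\Rb^d}\,\max_{0\le t\le T}\|x+S_t\|
\qquad\text{and}\qquad
A_T=\min_\eps\frac1T\sum_{t=1}^T\|S_t\|.\]
Thus $R_T$ is the radius of the smallest ball containing a signed walk, and $A_T$ is the least average distance of a signed walk from its starting point.

Let $\lambda=\lambda(K)$ be the smallest Dirichlet eigenvalue of $-\frac12\Delta$ in the interior of $K$, so that $\lambda(rK)=\lambda/r^2$. Set
\[m=\Eb\|g\|,\qquad r_*=\sqrt{\lambda/\log2}.\]
All asymptotics are as $d\to\infty$. We call the sequence of norms \emph{regular} if
\[m^2\le d^{-1+o(1)}\lambda.\]
This says that one step is small compared with $r_*$. Example \ref{allnorms} shows that it can always be arranged by a choice of coordinates.

\subsection{The main result}

\begin{thm}\label{main}
Suppose that the norms are regular, and let $T=T(d)$.
\begin{enumerate}
\item[(i)] If $T/d\to\infty$ and $T\le d^{1.04}$, then $R_T/r_*\to1$ in probability.
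\item[(ii)] If $T\ge d^{1.04}$, then $A_T/r_*\to1$ in probability.
\end{enumerate}
\end{thm}

\noindent
There is no upper restriction on $T$ in (ii). Some restriction is needed in (i), since $R_T\ge\frac12\max_{t\le T}\|g_t\|$. We have not optimised the exponent.

\section{Examples}

\begin{ex}\label{cube}
For the supremum norm, $\lambda=\pi^2d/8$ and $m=O(\sqrt{\log d})$. The radius of a set is half of its diameter, so $2R_T$ is the interval discrepancy of the sequence. In the range of (i) we obtain
\[\min_\eps\,\max_{0\le s<t\le T}\Big\|\sum_{i=s+1}^t\eps_ig_i\Big\|_\infty=(1+o(1))\,\pi\sqrt{\frac{d}{2\log2}}\]
with probability tending to one.
\end{ex}

\begin{ex}
For the Euclidean norm, $m\le\sqrt d$, and $\sqrt{2\lambda}$ is the first positive zero of the Bessel function $J_{d/2-1}$. Hence $\lambda\sim d^2/8$ and $r_*\sim d/\sqrt{8\log2}$.
\end{ex}

\begin{ex}
Take the operator norm on $p\times p$ Hermitian matrices, with the Hilbert--Schmidt inner product. Then $d=p^2$, the $g_t$ are GUE matrices with entries of unit variance, and $m=O(\sqrt p)$. On symmetric functions of the eigenvalues $x_1,\dots,x_p$, the Laplacian acts as $V^{-1}(\sum_i\partial_i^2)V$, where $V$ is the Vandermonde determinant. The function
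\[V(x)^{-1}\det\big[\sin(j\pi(x_i+1)/2)\big]_{i,j=1}^p\]
is therefore a Dirichlet eigenfunction, and it has no zeros inside $K$. So $\lambda=\frac{\pi^2}{8}\sum_{j\le p}j^2$, the norms are regular, and
\[r_*\sim\frac{\pi\,p^{3/2}}{\sqrt{24\log2}}.\]
\end{ex}

\begin{ex}\label{allnorms}
Let $m_*$ be the expected dual norm of $g$. By Urysohn's inequality, $K$ has no more volume than a Euclidean ball of radius $m_*/\Eb|g|$. The Faber--Krahn inequality then gives $\lambda\ge cd^3/m_*^2$ for an absolute $c>0$. Hence the norms are regular whenever $mm_*\le d^{1+o(1)}$. This holds for the $\ell_p$ norms, uniformly in $1\le p\le\infty$. By the theorem of Figiel, Tomczak-Jaegermann and Pisier \cite[Chapters 2 and 3]{Pi}, every norm satisfies $mm_*=O(d\log d)$ after a linear change of coordinates.
\end{ex}

\section{The Brownian setup}

Let $B$ be a standard Brownian motion in $\Rb^d$, started at $0$. Let $\phi\ge0$ be the principal eigenfunction of $K$, extended by zero outside $K$, with $\int\phi^2=1$. The semigroup of Brownian motion killed on the boundary of $K$ has norm $e^{-\lambda t}$ on $L^2$, and maps $\phi$ to $e^{-\lambda t}\phi$. Below, $C$ denotes an absolute constant whose value may change.

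\subsection{Gaussian estimates}

We use Gaussian concentration, L\'evy's maximal inequality and symmetrisation, all of which can be found in \cite{LT}. Conditioning on the component of $g$ along $x$ and applying Jensen's inequality shows that
\begin{equation}\label{lip}
\|x\|\le2m|x|\qquad(x\in\Rb^d).
\end{equation}
Concentration gives $\Pb(\|g\|\ge m+u)\le e^{-u^2/(8m^2)}$, so that $\Eb\|g\|^4\le Cm^4$. With L\'evy's inequality it also gives
\begin{equation}\label{q}
q(t,a):=\Pb\Big(\sup_{s\le t}\|B_s\|\ge a\Big)\le2\exp\Big(-\frac{a^2}{32tm^2}\Big)\qquad(a\ge2m\sqrt t).
\end{equation}

\subsection{Two correlated Brownian motions}

For $\rho\in[-1,1]$, let $B'=\rho B+\sqrt{1-\rho^2}\,\tilde B$, where $\tilde B$ is an independent copy of $B$.

\begin{lem}\label{pair}
Let $D\subset\Rb^d$ be bounded and open. The semigroup of $(B,B')$, killed on leaving $D\times D$, has $L^2$ norm at most
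\[\exp\big(-(1+\sqrt{1-\rho^2})\,\lambda(D)\,t\big).\]
\end{lem}

\begin{proof}
If $|\rho|=1$, the process preserves each set $\{(x,y):y-\rho x=z\}$. On such a set its semigroup is dominated by that of a single Brownian motion killed on leaving $D$, and the claim follows.

Suppose that $|\rho|<1$. Choose $\alpha>0$ and $\beta$ with
\[\alpha^2=\tfrac12\big(1+\sqrt{1-\rho^2}\big),\qquad\alpha^2+\beta^2=1,\qquad2\alpha\beta=\rho.\]
The Dirichlet form of the pair, evaluated at $F\in C_c^\infty(D\times D)$, is
\begin{multline*}
\frac12\int\big(|\nabla_xF|^2+|\nabla_yF|^2+2\rho\,\nabla_xF\cdot\nabla_yF\big)\\
=\frac12\int|\alpha\nabla_xF+\beta\nabla_yF|^2+\frac12\int|\beta\nabla_xF+\alpha\nabla_yF|^2.
\end{multline*}
For fixed $z$, the function $f_z(x)=F(x,z+\beta x/\alpha)$ lies in $C_c^\infty(D)$ and has gradient $\alpha^{-1}(\alpha\nabla_xF+\beta\nabla_yF)$. Integrating the inequality $\frac12\int|\nabla f_z|^2\ge\lambda(D)\int f_z^2$ over $z$ shows that the first term on the right is at least $\alpha^2\lambda(D)\int F^2$. The same holds for the second term, by exchanging $x$ and $y$. The spectral theorem completes the proof.
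\end{proof}

\subsection{Tools for discrete time}

Our walks are observed only at integer times. The next lemma compensates for this by enlarging the body.

\begin{lem}\label{disc}
Let $t,a,R>0$.
\begin{enumerate}
\item[(a)] If $f,f'\ge0$ vanish outside $RK$, then
\[\Eb\int f(x)f'(x+B_t)\,dx\le\Big(e^{-\lambda t/(R+a)^2}+q(t,a)\Big)\|f\|_{L^2}\|f'\|_{L^2}.\]
\item[(b)] If $F,F'\ge0$ vanish outside $K\times K$, then
\begin{multline*}
\Eb\iint F(x,y)F'(x+B_t,y+B'_t)\,dx\,dy\\
\le\Big(e^{-(1+\sqrt{1-\rho^2})\lambda t/(1+a)^2}+2q(t,a)\Big)\|F\|_{L^2}\|F'\|_{L^2}.
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
On the event $\sup_{s\le t}\|B_s\|<a$, a path started in $RK$ stays in the interior of $(R+a)K$. The contribution of this event is bounded using the killed semigroup. On its complement, apply the Cauchy--Schwarz inequality to the integral over $x$. This proves (a), and (b) follows in the same way from Lemma \ref{pair}.
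\end{proof}

The \emph{overlap} of two sign sequences of length $k$ is $\frac1k\sum_i\eps_i\eps_i'$. For independent uniform sequences, Chernoff's bound shows that it equals $\rho$ with probability at most $e^{-kI(\rho)}$, where
\[I(\rho)=\tfrac{1+\rho}2\log(1+\rho)+\tfrac{1-\rho}2\log(1-\rho)=\sum_{i\ge1}\frac{\rho^{2i}}{2i(2i-1)}\ge\frac{\rho^2}2.\]
We need the following well-known bound on the binary entropy.

\begin{lem}\label{entropy}
For $|\rho|\le1$ we have $I(\rho)\ge(1-\sqrt{1-\rho^2})\log2$.
\end{lem}

\begin{proof}
In the difference of the two sides, the coefficient of $\rho^{2i}$ is $(1-b_i\log2)/(2i(2i-1))$, where $b_i=2i\binom{2i}{i}4^{-i}$. The $b_i$ increase, with $b_1=1$ and $b_2=3/2$, so every coefficient after the first is negative. The difference divided by $\rho^2$ therefore decreases in $|\rho|$, and it vanishes at $|\rho|=1$.
\end{proof}

\section{Counting confined walks}

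In this section and the next the norms are regular, and we scale them so that
\[\lambda=\log2,\qquad r_*=1,\qquad m\le d^{-1/2+o(1)}.\]
In particular, $q(1,\eta)\to0$ for every fixed $\eta>0$.

\subsection{First moments}

\begin{prop}\label{lower}
Fix $r\in(0,1)$. If $T/d\to\infty$ then $\Pb(R_T\le r)\to0$. If $T/(d\log d)\to\infty$ then $\Pb(A_T\le r)\to0$.
\end{prop}

\begin{proof}
Put $\eta=(1-r)/3$ and fix a signing. Let $X$ be the set of $x$ such that $x+S_t\in(r+\eta)K$ for all $0\le t\le T$. Applying Lemma \ref{disc}(a) at each step,
\[\Eb\vol(X)\le\vol(K)\big(2^{-1/(r+2\eta)^2}+q(1,\eta)\big)^T.\]
If the walk fits in a ball of radius $r$, then $X$ contains a translate of $\eta K$. Markov's inequality and a union bound give
\[\Pb(R_T\le r)\le\eta^{-d}\,2^T\big(2^{-1/(r+2\eta)^2}+o(1)\big)^T.\]
Since $r+2\eta<1$, this proves the first claim.

For the second, put $\eta=(1-r)/9$ and $w(x)=2^{-\|x\|}$. Consider the self-adjoint operator $Qf(x)=w(x)\Eb[(wf)(x+g)]$. Its kernel is nonnegative, so its norm is the supremum of
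\[\langle f,Qf\rangle=\Eb\int(wf)(x)\,(wf)(x+g)\,dx\]
over $f\ge0$ with $\|f\|_{L^2}=1$. Cut $\Rb^d$ into shells along the spheres $\|x\|=(j+U)\eta$, $j\ge0$, where $U$ is independent and uniform on $[0,1]$. Given $g$, the points $x$ and $x+g$ lie in different shells with probability at most $\|g\|/\eta$. By Cauchy--Schwarz, such pairs contribute at most $m/\eta$. By Lemma \ref{disc}(a), pairs within a shell $\Sigma$ of outer radius $R$ contribute at most
\[\big(2^{-1/(R+\eta)^2}\,4^{-(R-\eta)}+q(1,\eta)\big)\int_\Sigma f^2.\]
Now $u^{-2}+2u\ge3$ for all $u>0$. Taking $u=R+\eta$ and summing over shells, we see that $Q$ has norm at most $2^{-3+4\eta}+o(1)\le2^{-3+5\eta}$ for large $d$. Thus, for a fixed signing,
\[\Eb\int4^{-\sum_{t=0}^T\|x+S_t\|}\,dx=\langle w,Q^Tw\rangle\le2^{(-3+5\eta)T}\,d!\vol(K),\]
because $\int w^2=d!\vol(K)/(\log4)^d$. If $\sum_{t=1}^T\|S_t\|\le rT$, the integrand is at least $4^{-(r+2\eta)T}$ on $\eta K$. Therefore
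\[\Pb(A_T\le r)\le d!\,\eta^{-d}\,2^{(2r-2+9\eta)T}=d!\,\eta^{-d}\,2^{-(1-r)T}\to0.\qedhere\]
\end{proof}

\subsection{Second moments}

From now on we fix
\[k=\lceil d^{1/4}\rceil,\qquad a=d^{-1/5}.\]
Then $(\log k)/k=o(a)$ and $a^2/(km^2)\ge d^{7/20-o(1)}$. By \eqref{q}, for large $d$,
\begin{equation}\label{qsmall}
q(k,a)\le q(k,a/2)\le4^{-k}.
\end{equation}

\begin{prop}\label{second}
For large $d$ and every multiple $n$ of $k$, with probability at least $e^{-3an}$ there exist signs and a point $x$ such that $x+S_{jk}\in K$ for all $0\le j\le n/k$.
\end{prop}

\begin{proof}
It suffices to bound $\Pb(Z>0)$ from below, where
\[Z=\sum_{\eps\in\{-1,1\}^n}\int\phi(x)\,\phi(x+S_n)\prod_{j=0}^{n/k}\ind_K(x+S_{jk})\,dx.\]
For a fixed signing, $S$ is a Brownian motion observed at integer times. Requiring that motion to stay in $K$ at all times only decreases the expectation, so $\Eb Z\ge2^ne^{-\lambda n}=1$.

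Now take two independent uniform signings, with walks $S$ and $S'$. The increments of $(S,S')$ over successive groups of $k$ steps are independent and identically distributed. Given that the overlap within a group is $\rho$, the increment has the law of $(B_k,B'_k)$. Hence
\[\Eb Z^2=4^n\langle\phi\otimes\phi,\,P^{n/k}(\phi\otimes\phi)\rangle,\]
where $P$ is the transition operator for one group, restricted to $K\times K$. Put $\lambda'=\lambda/(1+a)^2\le\log2$. By Lemma \ref{disc}(b), the norm of $P$ is at most
\[\sum_\rho\exp\Big(-k\big[I(\rho)+(1+\sqrt{1-\rho^2})\lambda'\big]\Big)+2q(k,a),\]
the sum being over the $k+1$ possible overlaps. By Lemma \ref{entropy}, the square bracket is at least $2\lambda'$. Using \eqref{qsmall}, the norm is therefore at most $(k+3)e^{-2k\lambda'}$. Since $\lambda-\lambda'\le2a\log2$, we get
\[\Eb Z^2\le(k+3)^{n/k}e^{4an\log2}\le e^{3an}\]
for large $d$. Finally, $\Pb(Z>0)\ge(\Eb Z)^2/\Eb Z^2$.
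\end{proof}

To join confined pieces of walk together we shall also need to aim at a given point. This is a standard calculation; compare \cite{TMR}.

\begin{lem}\label{aim}
Let $n=\lceil d^{1.02}\rceil$. For large $d$ and every $y$ with $|y|\le4d\log d$, with probability at least $\exp(-d^{0.96})$ there exist signs such that $|S_n-y|\le1$.
\end{lem}

\begin{proof}
Let $Z$ count these signings. Let $p_n$ be the density of $B_n$, and put $Y=(|y|+1)^2/n\le d^{0.98+o(1)}$. Then $\Eb Z\ge2^ne^{-O(d\log n)}\ge1$.

If two signings have overlap $\rho\in(-1,1)$, the joint density of their sums at $(u,v)$ is
\[(2\pi n)^{-d}(1-\rho^2)^{-d/2}\exp\Big(-\frac{|u+v|^2}{4n(1+\rho)}-\frac{|u-v|^2}{4n(1-\rho)}\Big).\]
We have $1/(1\pm\rho)\ge1\mp\rho$. Also $1-\rho^2\ge1/n$, so $-\log(1-\rho^2)\le2\rho^2\log n$ by convexity. For $u$ and $v$ within distance $1$ of $y$, the density is thus at most
\[p_n(u)p_n(v)\exp\big(d\rho^2\log n+|\rho|Y\big).\]
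Pairs with $|\rho|=1$ contribute at most $2\Eb Z$ to $\Eb Z^2$. As $d\log n\le n/4$,
\[\frac{\Eb Z^2}{(\Eb Z)^2}\le2+\sum_{|\rho|<1}e^{-n\rho^2/4+|\rho|Y}\le2+ne^{Y^2/n}.\]
The lemma follows because $Y^2/n\le d^{0.94+o(1)}$.
\end{proof}

\section{Showing that a small probability is enough}\label{boost}

The probabilities just obtained are tiny, but they are large enough that a typical sequence lies close to a successful one. We shall use the signs of that nearby sequence and correct the resulting errors at a few checkpoints. Between checkpoints the walk is controlled by exchangeability.

Since $R_T$ and $A_T$ are minima over all signings, we are free to construct vectors and signs together, using extra randomness, provided that the vectors are independent and standard Gaussian.

\begin{lem}\label{repair}
Let $W$ and $\ell$ be positive integers, let $h\ge1$, and let $\mathcal C\subset(\Rb^d)^W$ be compact. Suppose that with probability at least $e^{-h}$ there exist signs such that $(S_\ell,S_{2\ell},\dots,S_{W\ell})\in\mathcal C$. Put
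\[s=\lceil4\sqrt{\ell h}\,\rceil,\qquad L=\ell+s.\]
Then we can construct $WL$ independent standard Gaussian vectors, a signing of them, and a random point $c\in\mathcal C$ with the following properties.
\begin{enumerate}
\item[(a)] The error $\xi=\max_{1\le j\le W}\|S_{jL}-c_j\|$ satisfies $\Eb\xi^2\le Cm^2W(s+\ell he^{-h/2})$.
\item[(b)] There is a random variable $\zeta$ with $\Eb\zeta^2\le Cm^2L\sqrt W$ such that, for all $j$ and all $(j-1)L\le t\le jL$, the point $S_t$ is within $\|\cdot\|$-distance $\zeta$ of the segment from $S_{(j-1)L}$ to $S_{jL}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $W$ groups of $L$ independent standard Gaussian vectors. In each group call $\ell$ of them \emph{main} and the other $s$ \emph{spare}.

\emph{Signing the main vectors.} Regard the main vectors as a point $G\in\Rb^{dW\ell}$. Let $\mathcal E$ be the closed set of points for which signs as in the hypothesis exist, and let $\delta$ be the Euclidean distance from $G$ to $\mathcal E$. Gaussian concentration gives
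\[e^{-h}\le\Pb(\delta=0)\le e^{-(\Eb\delta)^2/2}.\]
Thus $\Eb\delta\le\sqrt{2h}$, and by concentration again
\begin{equation}\label{delta}
\Pb(\delta>3\sqrt h)\le e^{-h},\qquad\Eb\delta^4\le Ch^2.
\end{equation}
Choose measurably a nearest point $G'\in\mathcal E$ and a successful signing of $G'$, and let $c\in\mathcal C$ be the corresponding list of sums. Give $G$ the same signs. Let $e_j$ be the signed sum of the $j$th group of $G$, minus that of $G'$. By Cauchy--Schwarz,
\[|e_j|\le\sqrt\ell\,\delta,\qquad\sum_j|e_j|\le\sqrt{W\ell}\,\delta.\]

\emph{Signing the spare vectors.} If $\delta>3\sqrt h$, sign them uniformly at random. Otherwise $\alpha_j:=|e_j|/(s\sqrt{2/\pi})\le1$. We then give each spare vector $v$ in group $j$, independently, a random sign of conditional mean $-\alpha_j\operatorname{sgn}(v\cdot e_j)$. Given $G$, the signed spare vectors are independent, and when $\delta\le3\sqrt h$ those in group $j$ have total mean $-e_j$.

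The signed sum of the first $j$ groups is therefore
\[c_j+M_j+\ind_{\{\delta>3\sqrt h\}}\sum_{i\le j}e_i,\]
where $M_j$ is the sum of the conditionally centred signed spare vectors in those groups. Multiplying the signed vectors by fresh uniform signs makes them independent standard Gaussians again. Doob's inequality and symmetrisation, applied given $G$, thus yield
\[\Eb\max_j\|M_j\|^2\le16Ws\,\Eb\|g\|^2\le Cm^2Ws.\]
By \eqref{lip} and \eqref{delta}, the maximum over $j$ of the norm of the last term has second moment at most
\[4m^2W\ell\,\Eb[\delta^2;\delta>3\sqrt h]\le Cm^2W\ell he^{-h/2}.\]
This proves (a), however the vectors are ordered within their groups.

\emph{Ordering the vectors.} Give each vector a uniform label in $[0,1]$, independently of everything above, and order each group by its labels. The resulting sequence of unsigned vectors is still independent and standard Gaussian. Suppose that a group has signed vectors $v_1,\dots,v_L$ with labels $U_1,\dots,U_L$. Its partial sums have the form $\sum_iv_i\ind_{\{U_i\le u\}}$, so their distance from the segment is at most
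\[\zeta_j=\sup_{0\le u\le1}\Big\|\sum_iv_i\big(\ind_{\{U_i\le u\}}-u\big)\Big\|.\]
Let $\sigma_i$ be fresh uniform signs. Symmetrise given the $v_i$, and then apply Doob's inequality given the $v_i$ and the labels. This gives
\[\Eb\zeta_j^4\le16\,\Eb\sup_u\Big\|\sum_i\sigma_iv_i\ind_{\{U_i\le u\}}\Big\|^4\le C\,\Eb\Big\|\sum_i\sigma_iv_i\Big\|^4\le CL^2m^4,\]
since the $\sigma_iv_i$ are independent standard Gaussians. With $\zeta=\max_j\zeta_j$ we have $\Eb\zeta^2\le(\sum_j\Eb\zeta_j^4)^{1/2}$, which proves (b).
\end{proof}

\begin{prop}\label{stay}
There are integers $T_1\ge d^{1.04}$, with $T_1\sim d^{1.04}$, for which we can construct $T_1$ independent standard Gaussian vectors, a signing, a point $x\in K$ and a random variable $\kappa\ge0$ such that
\[\max_{0\le t\le T_1}\|x+S_t\|\le1+\kappa,\qquad\Eb\kappa^2\to0.\]
\end{prop}

\begin{proof}
Let $W=\lceil d^{0.1}\rceil$, let $\ell$ be the least multiple of $k$ which is at least $d^{0.94}$, and let $h=3aW\ell$. Let $\mathcal C$ consist of those $c$ for which some $x\in K$ satisfies $x+c_j\in K$ for every $j$. Proposition \ref{second} supplies the hypothesis of Lemma \ref{repair}. Here $h=\Theta(d^{0.84})$ and $s=\Theta(d^{0.89})$, so that $L\sim d^{0.94}$, and both $Ws$ and $L\sqrt W$ are $\Theta(d^{0.99})$. Hence $\Eb\xi^2$ and $\Eb\zeta^2$ are at most $d^{-0.01+o(1)}$. Take $T_1=WL$ and $\kappa=\xi+\zeta$, choose $x$ for the point $c$, and use the convexity of $K$.
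\end{proof}

For longer sequences we alternate between these confined pieces and shorter pieces which carry the walk to the next starting point.

\begin{prop}\label{long}
We have $\sup_{T\ge d^{1.04}}\Eb(A_T-1)_+\to0$.
\end{prop}

\begin{proof}
We first bound the Euclidean size of $K$. The Euclidean ball $E$ of radius $d\log d$ contains a cube of half-side $\sqrt d\log d$, so $\lambda(E)\to0$. Royen's Gaussian correlation inequality \cite{Ro} says that symmetric convex events are positively correlated. Applying it to the events that $B$ stays in $K$ and in $E$ up to time $t$, and letting $t\to\infty$, gives
\[\lambda(K)\le\lambda(K\cap E)\le\lambda(K)+\lambda(E).\]
Replacing $K$ by $K\cap E$ can only increase $A_T$, and it increases $m$ by at most $d^{-1/2}$. After rescaling by $1+o(1)$, we may therefore assume that $|y|\le4d\log d$ for all $y\in3K$.

For such a $y$, combine Lemma \ref{aim} with Lemma \ref{repair}, taking $W=1$, $\ell=\lceil d^{1.02}\rceil$ and $h=d^{0.96}$. We obtain a signed walk of length $T_0\sim d^{1.02}$ which ends at $y+w$ and stays within distance $\zeta$ of the segment joining its endpoints. By \eqref{lip} and the bounds of Lemma \ref{repair}, uniformly in $y$,
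\begin{equation}\label{travel}
\Eb\|w\|^2\le d^{-0.01+o(1)},\qquad\Eb\zeta\le d^{0.01+o(1)}.
\end{equation}
We call this a \emph{transfer} by $y$.

We now build the walk in cycles of $T_0+T_1$ steps. Let $z_{i-1}$ be the position before cycle $i$, with $z_0=0$. First generate the \emph{last} $T_1$ steps of the cycle, as an independent copy of the piece in Proposition \ref{stay}, with its point $x_i$ and error $\kappa_i$. Let $y_i$ be the radial projection of $x_i-z_{i-1}$ onto $3K$, leaving points of $3K$ fixed. Then generate the first $T_0$ steps as a transfer by $y_i$, with errors $w_i$ and $\zeta_i$. Given everything generated before it, each piece consists of independent standard Gaussian vectors. So the whole sequence has the correct law.

Put $u_i=z_{i-1}+y_i+w_i-x_i$ and $a_i=\|u_i\|+\kappa_i$, with $a_0=0$. During the last $T_1$ steps of cycle $i$ the walk has norm at most $1+a_i$. During the first $T_0$ steps it has norm at most $1+a_{i-1}+a_i+\zeta_i$. Since $\|x_i-z_{i-1}\|\le2+a_{i-1}$, we have
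\[a_i\le b_{i-1}+\chi_i,\qquad\text{where }b_i=(a_i-1)_+\text{ and }\chi_i=\|w_i\|+\kappa_i.\]
Given the earlier cycles, $\chi_i$ has second moment at most $\eta^2$, for some deterministic $\eta=\eta(d)\to0$. As $b_i^2+2b_i\le a_i^2$, it follows that
\[\Eb b_i^2+2\Eb b_i\le\Eb b_{i-1}^2+2\eta\,\Eb b_{i-1}+\eta^2.\]
Summing over $i\le J$ gives $\sum_{i\le J}\Eb b_i\le J\eta^2$ once $\eta\le1/2$, and hence $\sum_{i\le J}\Eb a_i\le2J\eta$. Together with \eqref{travel}, this shows that
\[\Eb\sum_{t\le J(T_0+T_1)}(\|S_t\|-1)_+\le J\big(4\eta(T_0+T_1)+d^{1.03+o(1)}\big)=o\big(J(T_0+T_1)\big),\]
uniformly in $J$. For $T\ge d^{1.04}$, take $J=\lceil T/(T_0+T_1)\rceil$ and note that $J(T_0+T_1)\le3T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale the norms so that $r_*=1$. Proposition \ref{lower} gives both lower bounds. Since $R_T$ is nondecreasing in $T$, Proposition \ref{stay} gives the upper bound in (i). Proposition \ref{long} gives the upper bound in (ii).
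\end{proof}

\section{Extending to balls centred at the origin}\label{ext}

The \emph{prefix discrepancy} of the sequence is
\[D_T=\min_\eps\max_{0\le t\le T}\|S_t\|.\]
Clearly $D_T\ge R_T$. Proposition \ref{second} does not bound $D_T$ sharply, because its $L^2$ estimate relies on averaging over the starting point. A weaker estimate for pairs does hold when both walks start at the origin.

\begin{cor}
Under the assumptions of Theorem \ref{main}(i), with probability tending to one,
\[(1-o(1))\sqrt{\lambda/\log2}\le D_T\le(1+o(1))\sqrt{2\lambda}.\]
\end{cor}

\begin{proof}
Only the upper bound needs proof. Scale so that $\lambda=1/2$, and keep $k$ and $a$ as before. For a multiple $n$ of $k$ let
\[H(\eps)=\phi(S_n)\prod_{j=1}^{n/k}\ind_K(S_{jk}),\qquad Z=\sum_\eps H(\eps).\]
Then $\Eb H(\eps)\ge\phi(0)e^{-n/2}$.

Let $\eps$ and $\eps'$ have overlap $\rho_j$ in the $j$th group of $k$ steps. Given the group increments of $S$, those of $S'$ are independent Gaussians with variances $k(1-\rho_j^2)$. The function $\phi$ is even and log-concave \cite{BL}, so $H$ is an even log-concave function of the group increments. By Anderson's inequality \cite{An}, the Gaussian expectation of such a function is largest when the mean is zero. The conditional expectation of $H(\eps')$ is therefore at most
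\[\Eb\Big[\phi(B_\tau)\prod_j\ind_K(B_{\tau_j})\Big],\qquad\text{where }\tau_j=k\sum_{i\le j}(1-\rho_i^2)\text{ and }\tau=\tau_{n/k}.\]
The Brownian bridges between the times $\tau_j$ are independent of each other and of the values $B_{\tau_j}$. By \eqref{qsmall}, each has norm less than $a$ throughout with probability at least $1/2$. Also $\phi(x)\le\phi(x/(1+a))$, and the right side is a principal eigenfunction of $(1+a)K$. Hence the last expectation is at most
\[2^{n/k}\phi(0)\exp\Big(-\frac{\tau}{2(1+a)^2}\Big)\le2^{n/k}e^{an}\,\phi(0)e^{-n/2}\prod_je^{k\rho_j^2/2}.\]
Averaging over the signs and using $I(\rho)\ge\rho^2/2$, we obtain
\[\Eb Z^2/(\Eb Z)^2\le(2k+2)^{n/k}e^{an}\le e^{3an}.\]
So the conclusion of Proposition \ref{second} holds with $x=0$. Now repeat the proof of Proposition \ref{stay} with $\mathcal C=K^W$.
\end{proof}

\begin{ex}
For the supremum norm, the corollary places the prefix discrepancy between $1.33\sqrt d$ and $1.58\sqrt d$.
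\end{ex}

\begin{ex}
Some condition on the norms is necessary. For $\|x\|=\max(|x_1|,|x|/d^2)$ the eigenvalue $\lambda$ stays bounded, while $R_T\ge\frac12\max_{t\le T}\|g_t\|$ tends to infinity with $T$. This problem is effectively one-dimensional, and a single step is as large as $r_*$.
\end{ex}

We expect part (i) of Theorem \ref{main} to hold for much larger $T$, but have not proved this. We also do not know whether $D_T/r_*\to1$ for every regular sequence of norms, or whether starting at the centre can force a larger radius.

\begin{thebibliography}{99}

\bibitem{ALS} E. Abbe, S. Li and A. Sly. Proof of the contiguity conjecture and lognormal limit for the symmetric perceptron. \emph{FOCS}, 2021.

\bibitem{AT} D. J. Altschuler and K. Tikhomirov. The threshold for online balancing of i.i.d.\ binary vectors. arXiv:2609.14975, 2026.

\bibitem{An} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.

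\bibitem{APZ} B. Aubin, W. Perkins and L. Zdeborov\'a. Storage capacity in symmetric binary perceptrons. \emph{J. Phys. A} 52, 2019.

\bibitem{Ba} W. Banaszczyk. On series of signed vectors and their rearrangements. \emph{Random Structures Algorithms} 40, 2012.

\bibitem{BJ} N. Bansal, H. Jiang, R. Meka, S. Singla and M. Sinha. Prefix discrepancy, smoothed analysis, and combinatorial vector balancing. \emph{ITCS}, 2022.

\bibitem{BN} N. Bansal and A. Nikolov. Discrepancy theory: an algorithmic and geometric perspective. arXiv:2608.00140, 2026.

\bibitem{BS} N. Bansal and J. Spencer. On-line balancing of random inputs. \emph{Random Structures Algorithms} 57, 2020.

\bibitem{BG} I. B\'ar\'any and V. S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.} 41, 1981.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 1976.

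\bibitem{Ch} S. Chobanyan. Convergence a.s.\ of rearranged random series in Banach space and associated inequalities. In \emph{Probability in Banach Spaces 9}, Birkh\"auser, 1994.

\bibitem{DS} J. Ding and N. Sun. Capacity lower bound for the Ising perceptron. \emph{STOC}, 2019.

\bibitem{Fr} A. M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81, 1990.

\bibitem{HR} S. C. Harris and M. I. Roberts. Branching Brownian motion: almost sure growth along unscaled paths. arXiv:0811.1704, 2008.

\bibitem{JL} S. Jo and T. Lee. Exact universality of online discrepancy. arXiv:2610.00103, 2026.

\bibitem{KR} J. H. Kim and J. R. Roche. Covering cubes by random half cubes, with applications to binary neural networks. \emph{J. Comput. System Sci.} 56, 1998.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Ma} A. Maillard. Average-case matrix discrepancy: satisfiability bounds. arXiv:2410.17887, 2024.

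\bibitem{PX} W. Perkins and C. Xu. Frozen 1-RSB structure of the symmetric Ising perceptron. \emph{STOC}, 2021.

\bibitem{Pi} G. Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge University Press, 1989.

\bibitem{Ro} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 2014.

\bibitem{SV} G. Smirnov and R. Vershynin. Discrepancy and Fisher information. arXiv:2605.13107, 2026.

\bibitem{Sp} J. Spencer. Balancing vectors in the max norm. \emph{Combinatorica} 6, 1986.

\bibitem{TMR} P. Turner, R. Meka and P. Rigollet. Balancing Gaussian vectors in high dimension. \emph{COLT}, 2020.

\bibitem{Wa} S. Watanabe. On the branching process for Brownian particles with an absorbing boundary. \emph{J. Math. Kyoto Univ.} 4, 1965.

\end{thebibliography}

\end{document}
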